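\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\aseq}{\alpha_{\mathrm{seq}}}
\newcommand{\apar}{\alpha_{\mathrm{par}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\allowdisplaybreaks

\begin{document}

\title{Optimal Parallel Algorithms for Non-Monotone\\ DR-Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
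\maketitle

\begin{abstract}
We give deterministic parallel algorithms for maximizing a non-monotone DR-submodular function under a cardinality constraint. The first uses $O_\eps(\log n)$ rounds and comes within $\eps$ of the best approximation that any algorithm can achieve with subexponentially many queries, in any number of rounds. This ratio is known to exceed $0.463$. The second uses $O_\eps(\log n/\log\log n)$ rounds, achieves at least $4/9-\eps$, and comes within $\eps$ of the best approximation possible in $o(\log n)$ rounds. Together with matching lower bounds, this determines the number of rounds, up to a constant factor, for every constant approximation ratio other than these two thresholds. The previous best guarantee was $1/e-\eps$ in $O_\eps(\log n)$ rounds.
\end{abstract}

\section{Introduction}

We consider the problem $\max\{f(x): x\in[0,1]^n,\ \|x\|_1\le k\}$ for a non-negative DR-submodular function $f$ that need not be monotone. Through the multilinear extension, it includes submodular maximization with a cardinality constraint. An algorithm may query $f$ and $\nabla f$ anywhere in the cube. Its \emph{adaptivity} is the number of rounds of queries, where the queries of a round depend only on the answers from earlier rounds.

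Balkanski and Singer~\cite{BS18} introduced this measure. For monotone set functions, they showed that a constant approximation is possible in $O(\log n)$ rounds and requires $\Omega(\log n/\log\log n)$ rounds. For non-monotone DR-submodular functions, Ene, Nguyen and Vladu~\cite{ENV19} obtained a $1/e-\eps$ approximation in $O_\eps(\log^2 n)$ rounds, and Ene and Nguyen~\cite{EN19} reduced this to $O(\log n\log(1/\eps)/\eps^3)$ rounds. Combinatorial algorithms have since reached the same ratio~\cite{CCK25}. To our knowledge, no better ratio was known with polylogarithmic adaptivity.

Sequential algorithms now do much better. Buchbinder and Feldman~\cite{BF24} obtained $0.401$, and Aggarwal and Lu~\cite{AL26} obtained $4/9$. Aggarwal and Du~\cite{AD26} obtained $0.4633$ in expectation, with polynomially many queries, for every non-negative $C^1$ DR-submodular function and down-closed convex constraint; a later version of their paper reports $2\sqrt3-3\approx0.4641$. For set functions with a cardinality constraint, the strongest hardness bounds are $8/17$~\cite{FK26} and about $0.4704$~\cite{AL26}. The optimal ratio is unknown.

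In this work, we show that $O_\eps(\log n)$ rounds suffice to reach the optimal ratio, whatever its value is. Let $\aseq$ be the supremum of the ratios achievable in expectation by randomized algorithms that make $2^{o(n)}$ queries. Let $\apar\le\aseq$ be the supremum for randomized algorithms that make polynomially many queries in $o(\log n)$ rounds.

\begin{theorem}\label{thm:main}
For every $\eps>0$, there are two deterministic polynomial-time algorithms for the problem with the following guarantees:
\begin{itemize}
\item The \emph{full} algorithm achieves an approximation of $\aseq-\eps$ in $O_\eps(\log n)$ rounds;
\item The \emph{fast} algorithm achieves an approximation of $\apar-\eps$ in $O_\eps(\log n/\log\log n)$ rounds. Moreover, $\apar\ge 4/9$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\alpha>0$ be a constant, and consider a randomized $\alpha$-approximation algorithm.
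\begin{itemize}
\item If it makes polynomially many queries, it uses $\Omega(\log n/\log\log n)$ rounds;
\item If it makes polynomially many queries and $\alpha>\apar$, it uses $\Omega(\log n)$ rounds;
\item If $\alpha>\aseq$, it makes $2^{\Omega(n)}$ queries.
\end{itemize}
\end{theorem}

Thus the round complexity is $\Theta(\log n/\log\log n)$ for $0<\alpha<\apar$ and $\Theta(\log n)$ for $\apar<\alpha<\aseq$. Fixing $\eps$ gives a $0.44$ approximation in $O(\log n/\log\log n)$ rounds, which improves on~\cite{EN19} in both ratio and rounds. By~\cite{AD26}, it also gives a $0.463$ approximation in $O(\log n)$ rounds. We do not determine the numerical values of the thresholds, or whether they differ. Our constants grow like a tower of exponentials in $1/\eps$, so unlike the algorithm of~\cite{EN19}, ours are not practical.

\step{Techniques.} We turn any run of the algorithm into a family of hard instances on which no algorithm does noticeably better than that run. This follows the spirit of Raghavendra's theorem for constraint satisfaction~\cite{R08}, with Vondr\'ak's symmetry gap~\cite{V13} in place of an integrality gap. On a set of $O_\eps(k)$ coordinates, we predict the optimum using the boosting proof of weak regularity and multicalibration~\cite{TTV09,HKRR18}. We handle the remaining coordinates by a local search. As in~\cite{EN19}, it keeps the coordinates whose gradient survives a trial step. It saves a factor of $\log\log n$ by multiplying their weights by $\ln n$. Other borrowed ideas are credited where they are used.

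\section{Preliminaries}

A function on a box is \emph{DR-submodular} (DR for short) if the gain from increasing a coordinate by a fixed amount is non-increasing in the starting point. Equivalently, it is submodular and concave in each coordinate. For $C^1$ functions this means that the gradient is non-increasing, and for $C^2$ functions that all second derivatives are non-positive. A DR function is concave in non-negative directions, and it remains DR under affine substitutions with non-negative coefficients. We assume that $f$ is $C^1$, that $0<k\le n$, and that $n\ge16$.

\step{Basic notation.} Let $V=[n]$, let $x^*$ be an optimal solution, and let $\OPT=f(x^*)$. We write $\vee,\wedge,\circ$ for coordinate-wise maximum, minimum and product. We write $\one_S$ for an indicator vector, $x(S)=\sum_{i\in S}x_i$, and $t^\pm=\max\{\pm t,0\}$. We take $1/\eps$ to be a sufficiently large integer. The notation $O(\eps)$ hides absolute constants.

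\step{Normalization.} Let $M_0$ be the largest of $f(0)$ and the values $f(\frac12\min\{1,k\}\one_i)$. By concavity and submodularity, $M_0\le\OPT\le(2n+1)M_0$. We try $O(\log n)$ scalings of $f$ in parallel, and stop any run that exceeds the resource bounds proved below. Hence we may assume that $1/2\le\OPT\le1$.

The next three lemmas are proved in Appendix~\ref{app:omitted}. Parts (b) and (c) of the first apply to non-negative DR functions on any box, after rescaling.

\begin{lemma}\label{lem:basic}
Let $x,x'\in[0,1]^n$ and $\eta\in(0,1)$.
\begin{itemize}
\item[(a)] $f(\eta x)\ge\eta f(x)$, and thus $f(x)\le1+\|x\|_1/k$.
\item[(b)] If $x\le1-\eta$ on $S$, then $\sum_{i\in S}(\nabla_if(x))^-\le f(x)/\eta$. If $x\ge\eta$ on $S$, then $\sum_{i\in S}(\nabla_if(x))^+\le f(x)/\eta$.
\item[(c)] If $w\ge0$ and $x+w/\eta\le\one$, then $f(x+w)\ge(1-\eta)f(x)$. If $(1-\eta)x\le x'\le(1-\eta)x+\eta\one$, then $f(x')\ge(1-2\eta)f(x)$.
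\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:weights}
There is $\mu\in\R_+^n$ with $\mu(V)\le2$ such that $f(x)\ge\OPT-\mu(A)$ whenever $x$ agrees with $x^*$ outside $A$.
\end{lemma}

Fix a smooth concave $\varphi$ with $\varphi(t)=\min\{t,0\}$ for $|t|\ge1/2$. For $w>0$, define the \emph{soft minimum} $\min_w(A,B)=B+w\varphi((A-B)/w)$. It lies between $\min\{A,B\}-w$ and $\min\{A,B\}$, and its gradient is a convex combination of $\nabla A$ and $\nabla B$.

\begin{lemma}\label{lem:min}
Let $A,B$ be DR. If $A-B$ is non-decreasing, then $\min\{A,B\}$ is DR. If $A,B$ are $C^1$ and $\nabla A\ge\nabla B$ wherever $|A-B|<w$, then $\min_w(A,B)$ is DR.
\end{lemma}

\section{The algorithm}\label{sec:algo}

The algorithm uses two subroutines, which we describe and analyze in Section~\ref{sec:rounds}. In both, $W\subseteq V$, and the $O(\cdot)$ notation depends on the constants in the statement. The first finds a thinly spread vector that is, to first order, as good as every competitor avoiding a small set $Z$.

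\begin{lemma}[\textsc{Spread}]\label{lem:spread}
Let $K\ge1$ and $\varpi,\xi,\theta,\delta\in(0,1)$ be constants. Let $\Psi:[0,\varpi]^W\to\R_+$ be $C^1$ and DR, with $\Psi(v)\le K$ whenever $\|v\|_1\le3k$. In $O(\log n/\log\log n)$ rounds we can find $v$ with $\|v\|_1\le k$ and $\|v\|_\infty\le\theta$, and $Z\subseteq W$ with $|Z|=O(k)$, such that
\[\Psi(v+u)-\Psi(v)\le\xi\big(\ip{\nabla\Psi(v)}{v}+\delta\big)\]
for every $u\in[0,\varpi/2]^W$ that vanishes on $Z$ and has $\|u\|_1\le\xi k$.
\end{lemma}

The second subroutine, used only by the full algorithm, finds the coordinates that can decrease $f$.

\begin{lemma}[\textsc{Screen}]\label{lem:screen}
Let $K\ge1$ and $\delta\in(0,1)$ be constants. Let $w\in[0,1]^n$ satisfy $\|w\|_1\le Kk$ and $w\le\eps/4$ on $W$. In $O(\log n)$ rounds we can find $Z\subseteq W$ with $|Z|=O(k)$ such that $f(w+(1-\eps)x)\ge f(w)-\delta$ for every $x\in[0,1]^W$ that vanishes on $Z$ and has $\|x\|_1\le k$.
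\end{lemma}

Algorithm~\ref{alg:main} runs in $4/\eps$ \emph{epochs}. It maintains weights $d\ge0$ whose non-zero entries are at least $1/k$. Each epoch has an integer bound $h\ge\max\{1,\|d\|_1\}$ that depends only on $\eps$ and the index of the epoch. Thus the support $H$ of $d$ has at most $hk$ coordinates. The epoch explores a tree of constant size whose nodes are predictions $x\in[0,1]^H$ of the restriction of $x^*$ to $H$.

\step{Parameters of an epoch.} Let $\iota=\eps/h$ and $m=2h/\eps$. Proposition~\ref{prop:hard} below provides a large integer $L$ and a small $\delta$, with $\iota/\delta$ an integer, that depend only on $\eps$ and $h$. Let $\Gamma$ be the set of pairs $(b,z)\in[\iota,3L]\times[\iota,1-\iota]^{m+1}$ whose entries are multiples of $\delta$. Let $B_0=h+3+9L$. Let $\Lambda$ be a finite $\delta^2/(12B_0)$-net, in the $\ell_1$ norm, of the probability distributions on $\Gamma$. Set
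\[\theta=\frac{\eps\delta}{12LB_0},\qquad \delta'=\frac\delta3,\qquad R=\frac{2B_0|\Lambda||\Gamma|}{\iota\eps},\qquad \gamma=\frac{\delta'}{R^2h},\qquad T=\Big\lceil\frac{R^2h^2}{\delta'^2}\Big\rceil.\]
We call \textsc{Spread} with $K=B_0/\iota$, $\varpi=1/(3L)$, $\xi=\delta/(3L)$, this $\theta$, and tolerance $\delta/4$. We call \textsc{Screen} with tolerance $\eps\delta/8$.

\begin{algorithm}[ht]
\caption{The fast algorithm. The full algorithm also executes line~\ref{line:screen}.}\label{alg:main}
\begin{algorithmic}[1]
\State $d\gets0$
\For{$4/\eps$ epochs}
\State $H\gets\mathrm{supp}(d)$, \ $W\gets V\setminus H$, \ $d'\gets d$, and start a tree with root $0\in[0,1]^H$
\For{each node $x$ of depth at most $T$}
\State $C_j\gets\{i\in H:\lfloor mx_i\rfloor=j\}$ for $0\le j\le m$, and write $Y(z)=\sum_jz_j\one_{C_j}$
\For{each $\lambda\in\Lambda$}
\State $(v_\lambda,Z_\lambda)\gets\textsc{Spread}$ applied to $\Psi_\lambda(v)=\sum_{(b,z)\in\Gamma}\lambda_{b,z}\,f(Y(z)+bv)/b$
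\State Add to $Z_\lambda$ the output of \textsc{Screen} for $w=\one_H+3Lv_\lambda$ \label{line:screen}
\EndFor
\For{each point $P=Y(z)+bv_\lambda$ with $\lambda\in\Lambda$ and $(b,z)\in\Gamma$}
\State Record the candidate $\min\{1,k/\|P\|_1\}\,P$, and set $g_P\gets\nabla f(P)\circ\one_H$
\EndFor
\State $e\gets\sum_P|g_P|$, \ $A\gets\{i\in H:e_i>Rd_i\}$
\State The \emph{tests} of $x$ are $\one_H/k$ and all vectors $g_P\circ\one_{C_j\setminus A}$
\State For each test $t$, create the children $(x_i\pm\gamma t_i/d_i)_{i\in H}$, clipped to $[0,1]^H$
\State $d'\gets d'+e/\delta'+\sum_\lambda\one_{Z_\lambda}/k$
\EndFor
\State $d\gets d'$
\EndFor
\State \Return the best candidate
\end{algorithmic}
\end{algorithm}

By Lemma~\ref{lem:basic}, $\|g_P\|_1\le2B_0/\iota$, so $\|e\|_1\le\eps R$. The size of the tree and the ratios $|Z_\lambda|/k$ are bounded in terms of $\eps$ and $h$. Hence so is $\|d'\|_1$, and this defines $h$ for the next epoch.

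\section{Analysis of the approximation guarantee}\label{sec:approx}

We summarize a run of the algorithm by a function of constantly many variables $(a,b,y)$, where $y=(y_j,y_j')_{j=0}^m$. Think of $y_j$ and $y'_j$ as the levels of the optimal and non-optimal coordinates in a class of which a fraction $p_j=(j+1)/(m+2)$ is optimal. Think of $a$ and $b$ as the mass on a very sparse optimal set and on the decoys around it.

We identify $z\in[0,1]^{m+1}$ with the \emph{diagonal} point $y_j=y_j'=z_j$. Let $\bar y$ be the diagonal point with $\bar y_j=p_jy_j+(1-p_j)y_j'$. Let $y^*$ have $y_j=1$ and $y_j'=0$ for all $j$. Let $\mathcal R_j=(1-p_j)\partial_{y_j}-p_j\partial_{y_j'}$.

\begin{definition}
A \emph{system} with parameters $(\eps,h,L,\delta)$ consists of positive rationals $\kappa,c_0,\dots,c_m$ with
\[\eps\le\kappa\le2,\qquad \textstyle\sum_jc_j\le2h,\qquad \kappa+\sum_jp_jc_j\le1+5\eps,\]
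and a $C^1$ DR function $\Phi$ on $[0,\kappa]\times[0,3L]\times[0,1]^{2(m+1)}$ with $0\le\Phi\le h+3+b$, such that:
\begin{itemize}
\item[(S1)] $|\mathcal R_j\Phi(0,b,z)|\le\delta$ for all $j$ and all $(b,z)\in\Gamma$;
\item[(S2)] $\Phi(\delta,b,z)-\Phi(0,b,z)\le\delta(\partial_b\Phi(0,b,z)+\delta)$ for all $(b,z)\in\Gamma$;
\item[(S3)] $\partial_b\Phi\ge-\delta$ everywhere.
\end{itemize}
The system is \emph{monotone} if $\partial_a\Phi\ge0$. We set $\val=\Phi(\kappa,0,y^*)$ and
\[\sym=\max\{\Phi(0,b,z):(b,z)\in\Gamma,\ b+\textstyle\sum_jc_jz_j\le1+20\eps\}.\]
\end{definition}

\begin{proposition}\label{prop:hard}
There is an absolute constant $C_0$ such that for all $\eps,h$ there are $L,\delta$ with the following property. Take any system with $\val\ge1/4$, and let $\alpha=\sym/\val+C_0\eps$. Then $\alpha\ge4/9$. Moreover, for some $c>0$ and all large $n$, no algorithm with polynomially many queries and $c\log n$ rounds has an approximation better than $\alpha$. If the system is monotone, neither does any algorithm with $2^{cn}$ queries.
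\end{proposition}

\begin{proposition}\label{prop:run}
Let $\ALG$ be the value returned by Algorithm~\ref{alg:main}. For the parameters of some epoch, there is a system with $\sym\le(1+20\eps)\ALG$ and $\val\ge(1-2\eps)(\OPT-2\eps)$. For the full algorithm, the system can be taken to be monotone.
\end{proposition}

Together, the propositions give $\ALG/\OPT\ge\max\{\apar,4/9\}-O(\eps)$ for the fast algorithm and $\ALG/\OPT\ge\aseq-O(\eps)$ for the full one. With the round bounds of Section~\ref{sec:rounds}, rescaling $\eps$ proves Theorem~\ref{thm:main}.

They also give the last two claims of Theorem~\ref{thm:lower}. The fast algorithm is among those defining $\apar$, so it has an instance with $\ALG/\OPT\le\apar+\eps$. The resulting system rules out a ratio of $\apar+O(\eps)$ in $c\log n$ rounds. The same argument applies to the full algorithm and $\aseq$.

\subsection{From a run to a system}

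\begin{proof}[Proof of Proposition~\ref{prop:run}]
Let $\mu$ be as in Lemma~\ref{lem:weights}. For an epoch that changes $d$ to $d'$, let
\[N_1=\{i:d_i=0<d_i'\},\qquad N_2=\{i:d_i<\mu_i\le d'_i\}.\]
Each coordinate lies in $N_1$ in at most one epoch, and likewise for $N_2$. Hence some epoch has $\mu(N_1)+\mu(N_2)\le\eps$. We fix this epoch.

\step{A node that passes its tests.} Consider the potential $\sum_{i\in H}d_i(x_i-x_i^*)^2\in[0,h]$. Every test satisfies $|t|\le Rd$. If $|\ip t{x^*-x}|>\delta'$, then one of the two children for $t$ lowers the potential by more than $2\gamma\delta'-\gamma^2R^2h=\delta'^2/(R^2h)$. So some node $x$ of depth at most $T$ has $|\ip t{x^*-x}|\le\delta'$ for all of its tests. We fix this node.

\step{Modifying the optimum.} Let $A_1=\{i\in A:e_i>\delta'\mu_i\}$. Each $i\in A_1$ either has $\mu_i\le d_i<e_i/R$, or has $d_i<\mu_i<e_i/\delta'\le d'_i$. Thus $\mu(A_1)\le\eps+\mu(N_2)$. Also, $Z_\lambda\subseteq N_1$. Let $x^\lambda$ equal $x$ on $A_1$, zero on $Z_\lambda$, and $x^*$ elsewhere. By Lemma~\ref{lem:weights}, $f(x^\lambda)\ge\OPT-2\eps$. Since $e(A\setminus A_1)\le2\delta'$, we have
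\begin{equation}\label{eq:calib}
|\ip{g_P\circ\one_{C_j}}{x^\lambda-x}|\le3\delta'=\delta\qquad\text{for all $P$ and $j$.}
\end{equation}
For $i\in C_j$, let $u_i=p_j+\frac m{m+2}(x_i^\lambda-x_i)$, which does not depend on $\lambda$. Then $0\le u_i-\frac m{m+2}x_i^\lambda\le\frac1{m+2}$.

Choose rationals $c_j$ and $\kappa$ slightly larger than $|C_j|/k$ and $x^*(W)/k+\eps$. We have $p_j\le x_i+1/m$ on $C_j$, and the test $\one_H/k$ gives $x(H)\le x^*(H)+\delta'k$. These imply the required bounds on $c_j$ and $\kappa$. Let $u^\lambda=(1-\eps)x^\lambda\circ\one_W/\kappa$, so that $\|u^\lambda\|_1\le k$, and define
\[\Phi_\lambda(a,b,y)=f\Big(\sum_j\big(y_ju+y'_j(\one-u)\big)\circ\one_{C_j}+au^\lambda+bv_\lambda\Big).\]
The argument of $f$ lies in the cube and is at most $1-\eps/2$ on $W$. So $\Phi_\lambda$ is DR and at most $h+2+b$. Lemma~\ref{lem:basic}(b) gives $\partial_b\Phi_\lambda\ge-2\theta B_0/\eps\ge-\delta$, which is (S3). We have $\Phi_\lambda(0,b,z)=f(P)$ for $P=Y(z)+bv_\lambda$, and at this point $\mathcal R_j\Phi_\lambda=\sum_{i\in C_j}(u_i-p_j)\nabla_if(P)$. Thus \eqref{eq:calib} gives (S1).

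By Lemma~\ref{lem:basic}(c), $\Phi_\lambda(\kappa,0,y^*)\ge(1-2\eps)f(x^\lambda)$. By Lemma~\ref{lem:basic}(a), $f(P)\le(1+20\eps)\ALG$ whenever $b+\sum_jc_jz_j\le1+20\eps$. All of these properties survive averaging over $\lambda$.

\step{Averaging to obtain (S2).} For $(b,z)\in\Gamma$, let
\[\nu^\lambda_{b,z}=\frac{\Phi_\lambda(\delta,b,z)-\Phi_\lambda(0,b,z)}\delta-\partial_b\Phi_\lambda(0,b,z),\]
and note that $|\nu^\lambda_{b,z}|\le3B_0/\delta$. Since $b\xi\le\delta$, concavity and Lemma~\ref{lem:spread} give
\[\ip\lambda{\nu^\lambda}\le\frac{\Psi_\lambda(v_\lambda+\xi u^\lambda)-\Psi_\lambda(v_\lambda)}\xi-\ip{\nabla\Psi_\lambda(v_\lambda)}{v_\lambda}\le\frac\delta4.\]
So for every distribution $\lambda'$ on $\Gamma$, some $\lambda\in\Lambda$ has $\ip{\lambda'}{\nu^\lambda}\le\delta/2$. By the minimax theorem, there is a distribution on $\Lambda$ under which every coordinate of $\E\nu^\lambda$ is at most $\delta/2$. Then $\Phi=\E\Phi_\lambda$ is the required system, and (S2) holds with $\delta/2$ to spare.

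\step{Monotonicity.} For the full algorithm, let $w=\eps\delta/8$. Lemma~\ref{lem:screen} gives $\Phi(\kappa,b,y)\ge\Phi(0,b,y)-w$ at $(b,y)=(3L,\one)$, and hence everywhere by DR-submodularity. Let $\tilde\Phi=\Phi+4wa/\kappa$, and replace $\Phi$ by
\[\textstyle\min_w\big(\tilde\Phi(a,b,y),\ \tilde\Phi(\kappa,b,y)-2w\big).\]
Where the first argument has positive weight, $\tilde\Phi(a,b,y)<\tilde\Phi(\kappa,b,y)$, so $\partial_a\tilde\Phi>0$ by concavity. The new function is therefore non-decreasing in $a$, and it is DR by Lemma~\ref{lem:min}. It equals $\Phi$ at $a=0$, is at least $\Phi$ at $a=\kappa$, and is at most $\Phi+\delta a/2$. It also inherits (S3). Thus it is a monotone system with the same guarantees.
\end{proof}

\subsection{From approximate to exact symmetry}

\begin{lemma}\label{lem:exact}
For all $\eps,h$ there are $L,\delta$ such that every system yields $\sigma\in(0,\kappa)$ and a smooth, bounded, non-negative DR function $F$ on $[0,\kappa]\times[0,\infty)\times[0,1]^{2(m+1)}$, with bounded gradient, such that:
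\begin{itemize}
\item[(F1)] $F(a,b,y)=F(0,a+b,\bar y)$ whenever $a\le\sigma$ and $\|y-\bar y\|_2\le\sigma$;
\item[(F2)] $\partial_bF\ge0$, and $\partial_aF\ge-\eps$ if the system is monotone;
\item[(F3)] $F(\kappa,0,y^*)\ge(1-12\eps)\val-O(\eps)$;
\item[(F4)] $F(0,b,z)\le\sym+O(\eps)$ whenever $b+\sum_jc_jz_j\le\kappa+\sum_jc_jp_j$.
\end{itemize}
\end{lemma}

\begin{proof}
We choose $L$ in Step 3, in terms of $\eps$ and $h$ only. The letter $K$ denotes constants that depend on $\eps,h,L$ but not on $\delta$ or the system. We take $\delta$ sufficiently small in terms of these constants.

\step{Step 1: smoothing.} Let $M=(h+4)/\iota+1$. Apply (S2) at $(\iota,\iota\one)$ together with Lemma~\ref{lem:basic}(b). By DR-submodularity, $\Phi(\delta,b,y)-\Phi(0,b,y)\le\delta M$ whenever $b\ge\iota$ and $y\ge\iota\one$. Hence $\partial_a\Phi\le M$ if also $a\ge\delta$. For $b\le L$, define
\begin{align*}
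P_s(b,y)&=\big((1+s)b+s+2\iota,\ (1-6\iota)y+(s+2\iota)\one\big),\\
\Phi_1(a,b,y)&=\E\,\Phi\big(((1-\iota)a+\delta,\ P_s(b,y))+\delta U\big).
\end{align*}
Here $s$ is uniform in $[0,\iota]$, and $U$ has a smooth density supported in the unit cube. The function $\Phi_1$ is smooth, non-negative and DR, with $\partial_a\Phi_1\le M$ and $\partial_b\Phi_1\ge-2\delta$. At the points being averaged, all first derivatives of $\Phi$ are bounded by $K$, by Lemma~\ref{lem:basic}(b).

Suppose that $g(b,y)$ is $C^1$ and non-increasing, with values in an interval of length $\ell$. Then
\begin{equation}\label{eq:avg}
\E_s\big[(1+b)|\partial_bg(P_s)|+\|\nabla_yg(P_s)\|_1\big]\le\ell/\iota,
\end{equation}
because the integrand is $-\frac{d}{ds}g(P_s)$. Applying this to the first derivatives of $\Phi$, averaged over $U$, shows that all second derivatives of $\Phi_1$ other than $\partial_a^2\Phi_1$ are bounded by $K$. For a monotone system, $\Delta=\Phi_1(a,b,y)-\Phi_1(0,b,y)$ lies in $[0,2M]$, and \eqref{eq:avg} also gives
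\begin{equation}\label{eq:delta}
(1+b)|\partial_b\Delta|+\|\nabla_y\Delta\|_1\le4M/\iota.
\end{equation}

Next, fix a diagonal point $(0,b,z)$. Let $P$ be the random point at which $\Phi$ is evaluated. Let $P^-$ be the point $(0,P_s)$ rounded down to $\Gamma$. Then $(0,P_{s-\delta})\le P^-\le P\le(2\delta,P_{s+\delta})$. For any variable $w\ne a$, we get
\[0\le\partial_w\Phi(P^-)-\partial_w\Phi(P)\le\big[\partial_w\Phi(0,P_{s-\delta})-\partial_w\Phi(0,P_{s+\delta})\big]-\partial_wg(P_{s+\delta}),\]
where $g=\Phi(2\delta,\cdot)-\Phi(0,\cdot)$. The bracket telescopes when averaged over $s$, so its mean is at most $K\delta$. So is the mean of the last term, by \eqref{eq:avg} and $|g|\le K\delta$. Also, $\partial_a\Phi(P)\le\partial_b\Phi(P^-)+\delta$ by (S2). With (S1) and (S3), this gives
\begin{equation}\label{eq:approx}
|\mathcal R_j\Phi_1|\le K\delta\quad\text{and}\quad\partial_a\Phi_1\le\partial_b\Phi_1+K\delta\qquad\text{at every diagonal point }(0,b,z).
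\end{equation}
If $(b,z)$ is as in (F4), then $P^-$ meets the budget $1+20\eps$ in the definition of $\sym$, and $\Phi(P)\le\Phi(P^-)+K\delta$. So $\Phi_1$ satisfies (F4). It satisfies (F3) by Lemma~\ref{lem:basic}(c) with $\eta=6\iota$.

\step{Step 2: hiding the classes.} We use a logarithmic cutoff, as in~\cite{V13}. For every $\zeta\in(0,1)$ there are $r_0>0$ and a smooth $\chi:\R\to[0,1]$ such that
\[\chi=1\text{ on }(-\infty,r_0],\qquad\chi=0\text{ on }[\zeta,\infty),\qquad|r\chi'(r)|\le\zeta,\qquad|r^2\chi''(r)|\le\zeta.\]
(Take a slowly varying function of $\log r$.) Let $r=(a^2+\|y-\bar y\|_2^2)^{1/2}$ and $\Xi=\Phi_1(a,b,\bar y)-\Phi_1(a,b,y)$. By \eqref{eq:approx} and the bounds on second derivatives, $\|\nabla\Xi\|\le K(r+\delta)$ and $|\Xi|\le Kr(r+\delta)$. Neither estimate involves $\partial_a^2\Phi_1$.

The Hessian of $\Phi_1+\chi(r)\Xi$ is a convex combination of the Hessians of two DR functions, plus the error
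\[\nabla\chi\,\nabla\Xi^\top+\nabla\Xi\,\nabla\chi^\top+\Xi\,\nabla^2\chi.\]
If $\delta\le r_0$, the entries of the error are at most $K\zeta$. We compensate by adding $K'\zeta\big(K''-(a+b+\sum_j\bar y_j)^2\big)$, where the constants $K',K''$ make the result DR and the added term non-negative. We fix $\zeta$ so that the total change is at most $\eps/10$ in value and in each first derivative. We then require $\delta\le r_0$. Finally, we add $\eps b$ and call the result $\Phi_2$.

This function depends on $y$ only through $\bar y$ when $r\le r_0$. It has $\partial_b\Phi_2>0$ everywhere, and $\partial_a\Phi_2<\partial_b\Phi_2$ at diagonal points with $a=0$.

\step{Step 3: extending to all $b\ge0$.} For a general system, let $E=(M+2)a$. For a monotone system, let
\[E=\Phi_2(a,b,y)-\Phi_2(0,b,y)+\eps a+(m+2)(4M/\iota+1)\textstyle\sum_j\bar y_j.\]
In both cases, $0\le E\le K_1$ for a constant $K_1$ that does not depend on $L$. We choose $L$ so large that $\eps L\ge4(K_1+2)$ and $\nabla(E+\eps b)\ge0$ for $b\ge L/4$. In the monotone case this is possible by \eqref{eq:delta}.

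Let $A=\Phi_2+\eps b$ and $B=\Phi_2-E+\eps L/2$. Both are DR and increasing in $b$, and $\partial_aB\le-\eps$. If $|A-B|<1$, then $L/4\le b\le3L/4$. So $\min_1(A,B)$ is DR by Lemma~\ref{lem:min}, and it is non-negative because $A,B\ge1$ in that range. It equals $A$ for $b\le2$ and $B$ for $b\ge3L/4$.

Obtain $\Phi_3$ from $\min_1(A,B)$ by substituting $\beta(b)$ for $b$. Here $\beta$ is smooth, concave and non-decreasing, equals $b$ on $[0,3L/4]$, and is constant on $[L,\infty)$. Then $\Phi_3$ is DR and satisfies (F2)--(F4). It still depends on $y$ only through $\bar y$ when $r\le r_0$. The function
\[D(b,y)=(\partial_b-\partial_a)\Phi_3(0,b,y)\]
is positive on the diagonal, and it is at least $\eps$ for all $y$ when $b\ge3L/4$.

\step{Step 4: hiding $a$.} From now on, constants may depend on $\Phi_3$. Take a new cutoff $\chi$, with $\zeta$ smaller than $\eps$ and than half the minimum of $D$ on the diagonal. Then take $\sigma$ small. Let $\rho$ be smooth, concave and non-decreasing, with $\rho(a)=a$ on $[0,\sigma]$ and $\rho$ constant on $[2\sigma,\infty)$. Define
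\[\Phi^\sigma=\Phi_3(a-\rho(a),\,b+\rho(a),\,y),\qquad\Xi=\Phi^\sigma-\Phi_3,\qquad\Phi_4=\Phi_3+(1-\chi(D))\,\Xi.\]
The only term in the Hessian of $\Phi^\sigma$ that could be positive is $\rho''(a)(\partial_b-\partial_a)\Phi_3=\rho''(a)(D+O(\sigma))$. For small $\sigma$, it is non-positive wherever $\chi(D)<1$.

We have $\Xi=O(\sigma)$ and $\nabla\Xi=\rho'(a)D\,\one_a+O(\sigma)$. Since $|D\chi'(D)|\le\zeta$, the entries of the Hessian of $\Phi_4$ are at most $O(\zeta)+O_\zeta(\sigma)$. Similarly, $\partial_b\Phi_4\ge-O_\zeta(\sigma)$. These errors vanish for $b\ge L$, where $\Phi_4=\Phi^\sigma$.

Let $\psi\ge0$ be smooth, concave, non-decreasing and eventually constant, with $\psi'\ge1$ and $\psi''\le-1$ on $[0,L+m+4]$. Let $F=\Phi_4+\eps'\psi(a+b+\sum_j\bar y_j)$, where $\eps'$ is so small that the added term is at most $\eps$. For sufficiently small $\zeta$, and then $\sigma$, this term absorbs the errors. Thus $F$ is DR and $\partial_bF\ge0$.

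The derivative $\partial_a\Phi_4$ is a convex combination of values of $\partial_a\Phi_3$ and $\partial_b\Phi_3$, which gives the rest of (F2). Properties (F3) and (F4) are preserved. If $a\le\sigma$ and $\|y-\bar y\|_2\le\sigma$, then $\chi(D)=0$ and $\Phi_4=\Phi_3(0,a+b,\bar y)$. This is (F1).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:hard}}\label{sec:hard}

Let $F$ and $\sigma$ be given by Lemma~\ref{lem:exact}.

\step{The bound $4/9$.} We adapt the two-chain argument of Aggarwal and Lu~\cite[Lemma 4.1]{AL26}. Let $g(z)=F(0,\kappa,z)$. By (F1), at diagonal points with $a=0$ we have $\partial_aF=\partial_bF$ and $\mathcal R_jF=0$. Moving along the path $(\kappa-t,t,y^*)$ and using $\partial_bF\ge0$, we get
\[F(\kappa,0,y^*)-F(0,\kappa,y^*)\le\int_0^\kappa\partial_aF(0,t,0)\,dt=\int_0^\kappa\partial_bF(0,t,0)\,dt\le g(0).\]
Let $z_j=p_j/(1+p_j)$, and relabel the classes so that $w_j=p_j(1-p_j)$ is non-decreasing. Let $\ell_j$ and $u_j$ be the values of $g$ when the classes up to $j$ are set as in $z$ and the others are set to $0$ and to $1$, respectively.

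Move the classes from $y^*$ to $z$ one at a time, along $(y_j,y_j')=(1-t(1-z_j),\,tz_j)$. The moving point lies between two diagonal points: one with class $j$ at $tz_j$ and later classes at $0$, and one with class $j$ at $1-t(1-z_j)$ and later classes at $1$. Bound $\partial_{y_j}F$ at the lower point and $\partial_{y_j'}F$ at the upper point. The loss in step $j$ is then at most
\[\frac{(1-z_j)p_j}{z_j}(\ell_j-\ell_{j-1})+\frac{z_j(1-p_j)}{1-z_j}(u_j-u_{j-1})=(\ell_j-\ell_{j-1})+w_j(u_j-u_{j-1}).\]
Summing by parts and using $u_j\ge0$ gives $F(0,\kappa,y^*)-g(z)\le g(z)-g(0)+g(z)/4$. Hence $F(\kappa,0,y^*)\le\frac94g(z)$. Since $z_j\le p_j$, (F3) and (F4) give $\sym/\val\ge4/9-O(\eps)$.

\step{The instances.} Let $N$ be a large integer for which all sizes below are integers, and let $N_0$ be a large integer constant. Take disjoint blocks $B_j$ of size $c_jN$, each with a uniformly random subset $O_j$ of size $p_jc_jN$. Take a further block $U_1$ and a uniformly random chain $U_1\supset\dots\supset U_r\supset O$, with $|U_t|=N_tN$, $N_t=2^{r-t}N_0$ and $|O|=\kappa N$. The budget is $(\kappa+\sum_jp_jc_j)N$.

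For a point $x$, let $y_j$ and $y_j'$ be its averages over $O_j$ and $B_j\setminus O_j$, and let $T_t$ be its average over $U_t$. Let $a=x(O)/N$, $b=x(U_1\setminus O)/N$ and $s=a+b$. The quantities $s$ and $\bar y$ do not depend on the random sets. Let $C=(m+2)(1+\sup\|\nabla F\|_\infty)$ and $Q=\sup F+C\sum_j(1-\bar y_j)$.

For a monotone system, take $r=1$ and
\[G=\min\{F+\eps s,\ Q\}.\]
For a general system, take $r=\lfloor\frac13\log_2n\rfloor$, $J=\lceil32C/(\sigma\eps)\rceil$, and $\theta_t=\frac\sigma{16}(1+t/r)$. Define
\[Y_q=\max_{t\equiv q\ (\mathrm{mod}\ J)}N_t(T_t-\theta_t),\qquad G=\eps s+\frac1J\sum_{q=1}^J\min\{F,\ Q-CY_q\}.\]
Such maxima over nested sets appear in the lower bound of~\cite{CCK21} for submodular minimization, and geometrically shrinking layers appear in~\cite{BS18,LLV20}. We take $N$ as large as possible and pad with dummy coordinates. This gives $N=\Omega(n)$ in the first case and $N=\Omega(n^{2/3})$ in the second.

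The function $Y_q$ is convex. It is also supermodular, since $x(U_t)+x'(U_{t'})\le(x\vee x')(U_t)+(x\wedge x')(U_{t'})$ for $t\le t'$. So $-Y_q$ is DR. Moreover, $Y_q$ is non-decreasing, and it grows at the same rate as $a$ in every coordinate of $O$. By (F2) and Lemma~\ref{lem:min}, $G$ is DR in both cases.

Non-negativity is clear in the first case. In the second, $T_t>\theta_t$ forces $N_t<16s/\sigma$. Hence $\sum_qY_q^+\le32s/\sigma$, and $G\ge\eps s-\frac CJ\sum_qY_q^+\ge0$. In both cases, $G\le F+\eps s$. The indicator vector of $O\cup\bigcup_jO_j$ is feasible, and for large $N_0$ its value is at least $F(\kappa,0,y^*)$.

To obtain a smooth objective, we give the algorithm $\E\,G((1-n^{-2})x+n^{-2}U)$, where $U$ has a smooth density supported in $[0,1]^n$. This changes values by $o(1)$. The answer to a query $x$ depends only on $G$ within $\ell_\infty$ distance $n^{-2}$ of $x$.

\step{What a query reveals.} Condition on $U_1,\dots,U_j$, and fix a query. Call it \emph{typical} if the following hold throughout its $n^{-2}$-neighborhood: $\|y-\bar y\|_2\le\sigma$, and both $a/\kappa$ and all $T_t$ with $t\ge j$ are within $\sigma/(64r)$ of $T_j$. By Hoeffding's inequality for sampling without replacement, a query is typical except with probability $e^{-\Omega(N/r^2)}$.

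Let $\hat F=F(0,s,\bar y)$. Define $G_j$ like $G$, but with $\hat F$ in place of $F$, and with the maxima restricted to $t<j+J$. We claim that $G=G_j$ near a typical query, provided that $j+J\le r$ in the general case.

In the general case, let $t_0\in[j,j+J)$ be congruent to $q$. For every $t>t_0$, we have $T_t-\theta_t\le T_{t_0}-\theta_{t_0}$ and $N_t\le N_{t_0}$. So restricting the maximum does not change $Y_q^+$, and each minimum depends on $Y_q$ only through $Y_q^+$. It remains to replace $F$ by $\hat F$, in both cases:
\begin{itemize}
\item If $T_j\le\sigma/4$, then $a\le\sigma$, and $F=\hat F$ by (F1).
\item If $T_j>\sigma/4$, then $s\ge N_0\sigma/4$, and in the general case every $Y_q\ge N_0\sigma/10$. For large $N_0$, every minimum is attained by its second term, whether its first term uses $F$ or $\hat F$.
\end{itemize}

Now fix the random bits of an algorithm. In the general case, simulate it by answering round $i$ with the smoothed $G_j$, for $j=1+(i-1)J$. The simulated queries of that round depend only on $U_1,\dots,U_j$. Treat the output as one more query. If there are polynomially many queries and at most $r/J-2=\Omega(\log n)$ rounds, then all of them are typical with probability $1-o(1)$. In that event the true run equals the simulated one.

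In the monotone case, $G_1$ does not depend on the random sets at all. So the same argument applies to $2^{cn}$ queries in any number of rounds.

A feasible output has $s\le2$, and thus $T_j\le2/N_0\le\sigma/4$. If it is typical, its value is at most $\hat F+2\eps+o(1)\le\sym+O(\eps)$, by (F4). The optimum is at least $(1-12\eps)\val-O(\eps)$, by (F3). The proposition follows. \qed

\section{Analysis of the number of rounds}\label{sec:rounds}

For each scaling of $f$, Algorithm~\ref{alg:main} makes $O_\eps(1)$ calls to the subroutines and uses $O_\eps(1)$ other rounds. One query to $\Psi_\lambda$ takes one round of queries to $f$. So the bounds on rounds and running time in Theorem~\ref{thm:main} follow from Lemmas~\ref{lem:spread} and~\ref{lem:screen}, which we now prove.

\begin{algorithm}[ht]
\caption{One step of \textsc{Spread}, with base point $v$, threshold $\tau$, budget $\beta$ and cap $\vartheta$.}\label{alg:step}
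\begin{algorithmic}[1]
\State $w\gets0$, \ $q\gets\one_W$, \ $Z\gets\emptyset$
\For{$I$ iterations}
\State $\pi_i\gets\min\{\vartheta,\beta q_i/q(W)\}$ for $i\notin Z$, and $\pi_i\gets0$ for $i\in Z$
\State \textbf{if} $\Psi(v+w+\pi)-\Psi(v)\ge2\tau\beta$ \textbf{then return} $(w+\pi)/2$ \label{line:probe}
\State $S\gets\{i\in W\setminus Z:\nabla_i\Psi(v+w+\pi)\ge\tau\}$
\State $w\gets w+\pi\circ\one_S$
\State \textbf{if} $\|w\|_1\ge\beta$ \textbf{then return} $\beta w/\|w\|_1$
\State $Z\gets\{i:w_i\ge\vartheta\}$, and $q_i\gets q_i\ln n$ for all $i\in S\setminus Z$
\EndFor
\State \Return failure, together with $Z$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
By decreasing $\theta$, assume that $\theta\le\varpi/4$ and $2\theta K/\varpi\le\delta/8$. Let $\eta>0$ be a small constant, and set $\beta=\eta k$ and $\vartheta=\eta\theta/2$. Let $I_0=2\ln n/\ln\ln n$ and $I=\lceil I_0/\eta\rceil$.

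We maintain $\hat v$, initially $0$, with $\|\hat v\|_1\le k$ and $\|\hat v\|_\infty\le\theta$. In each step, we run Algorithm~\ref{alg:step} with
\[v=(1-\eta)\hat v,\qquad g=\ip{\nabla\Psi(v)}v,\qquad\tau=\frac1k\Big(\frac{g^+}{1-\eta}+\frac\delta2\Big).\]
By concavity and Lemma~\ref{lem:basic}(b), $-\delta/8\le g\le K$.

Throughout Algorithm~\ref{alg:step}, we have $w+\pi\le2\vartheta\one$. We also have $\Psi(v+w)-\Psi(v)\ge\tau\|w\|_1$, by the definition of $S$ and DR-submodularity. By concavity, a returned vector $w'$ satisfies $\|w'\|_1\le\beta$, $\|w'\|_\infty\le\eta\theta$, and $\Psi(v+w')\ge\Psi(v)+\tau\beta$. In this case we set $\hat v\gets v+w'$. The old $\hat v$ had value at most $\Psi(v)+\eta g/(1-\eta)$, so the value rises by at least $\eta\delta/2$. Hence a step fails after $O(1)$ steps, and we output its $v$ and $Z$. The number of rounds is $O(I)$.

Consider the failed step. We have $\|w\|_1<\beta$, so $|Z|\le\beta/\vartheta=2k/\theta$. A coordinate whose weight is multiplied has $\pi_i<\vartheta$, and therefore $\pi_i=\beta q_i/q(W)$. So an iteration multiplies $q(W)$ by at most $1+\pi(S)\ln n/\beta$. The quantities $\pi(S)$ sum to less than $\beta$, and thus $q(W)\le n\cdot e^{\ln n}=n^2$ at the end. It follows that \emph{each $i\notin Z$ belongs to $S$ in at most $I_0$ iterations}.

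Let $u$ be as in the lemma, and let $\ell_i=\big(u_i\int_0^1\nabla_i\Psi(su)\,ds\big)^+$. For $P=\{i:\ell_i>0\}$, DR-submodularity gives $\sum_i\ell_i\le\Psi(u\circ\one_P)-\Psi(0)\le K$. So some iteration has $\ell(S)\le KI_0/I\le\eta K$. Let $v'=v+w+\pi$ be the point queried in that iteration. We have
\begin{align*}
\Psi(v+u)-\Psi(v)&\overset{(a)}\le\Psi(v'+u)-\Psi(v')+\eta K+2\tau\beta\\
&\overset{(b)}\le\tau\xi k+\eta K+\eta K+2\tau\beta\ \overset{(c)}\le\ \xi(g+\delta).
\end{align*}
In (a), we used Lemma~\ref{lem:basic}(c), which gives $\Psi(v'+u)\ge(1-\eta)\Psi(v+u)$, and the fact that line~\ref{line:probe} did not return. In (b), we integrated the gradient from $v'$ to $v'+u$. A coordinate outside $S$ contributes at most $\tau u_i$, and a coordinate in $S$ contributes at most $\ell_i$. In (c), we used $\tau k\le g+5\delta/8+2\eta K$ and took $\eta$ small enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:screen}]
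Let $K'=K+3$, which bounds $f$ at all points of $\ell_1$ norm at most $(K+2)k$. Let $C=9K'$.

\step{Stage 1: bounding the gradient.} Let $I=2\lceil\log_2n\rceil+2$, $w'=w$ and $S=W$. While $|S|>4k/\eps$, add $\frac k{I|S|}\one_S$ to $w'$, and then remove from $S$ every $i$ with $\nabla_if(w')<C/k$.

Suppose this continues for $I$ iterations. By Lemma~\ref{lem:basic}(b), the negative partial derivatives cost at most $K'/I$ per iteration. At least half of the iterations fail to halve $S$, and in each of those the surviving coordinates gain at least $C/(2I)$. Then $f(w')\ge C/4-K'>K'$, which is impossible.

So the loop stops with a set $Z_1=S$ of size $O(k)$. At that point $\|w'-w\|_1\le k$ and $w'\le\eps/2$ on $W$. Also, $\nabla_if(w')<C/k$ on $W'=W\setminus Z_1$.

\step{Stage 2: multiplicative weights.} We run multiplicative weights on subgradients of the Lov\'asz extension of $S\mapsto f(w'+(1-\eps)\one_S)$; compare sparse submodular minimization~\cite{GJS23}. Let $\eta=\delta/6$, let $D\ge C$ be a large constant, and let $\lambda=\eta/(8D^2)$.

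Start with $q_i=k/n$ on $W'$, and repeat the following $I'=\lceil\ln(2K'n/\eta)/(\lambda\eta)\rceil$ times. Sort $W'$ by decreasing $q_i$. In one round, compute the marginal values $c_i$ of the set function in this order. Set
\[\hat c_i=\max\{kc_i,-D\}\in[-D,C],\qquad q_i\gets\min\{1,\ q_ie^{-\lambda(\hat c_i+\eta)}\}.\]
Before the update, we have
\[\sum_iq_ic_i=\int_0^1\big(f(w'+(1-\eps)\one_{\{q\ge s\}})-f(w')\big)\,ds\ge-K'.\]
Using $e^{-t}\le1-t+t^2$ for $|t|\le1$, the new total weight is at most $(1-\lambda\eta/2)q(W')+\lambda kK'$. So $q(W')\le2kK'/\eta$ at all times. Let $Z_2$ consist of the coordinates that have $q_i=1$ after more than $\eta I'/D$ of the iterations. Then $|Z_2|=O(k)$. We output $Z=Z_1\cup Z_2$.

Fix $i\in W\setminus Z$. The value $\ln q_i$ grows by at most $\ln(2K'n/\eta)$ overall, and each truncation at $1$ removes at most $\lambda D$ from it. So the average of $\hat c_i$ over the iterations is at least $-3\eta$. Since $\hat c_i\le C$, we have $\hat c_i=-D$ in at most a $(C+1)/D$ fraction of the iterations.

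Let $x$ be as in the lemma, let $u=(1-\eps)x$, and let $r_i=(\nabla_if(w'+u))^-$. By Lemma~\ref{lem:basic}(b), $r(W)\le2K'/\eps$. In any iteration, let $A=\{i:\hat c_i=-D\}$. Add the coordinates of $u$ outside $A$ in the sorted order, and then add those in $A$. This gives
\[f(w'+u)-f(w')\ge\sum_{i\notin A}x_ic_i-\sum_{i\in A}x_ir_i\ge\frac1k\sum_ix_i\hat c_i-\sum_{i\in A}x_ir_i.\]
The average of the right-hand side over the iterations is at least $-3\eta-2K'(C+1)/(\eps D)$, which is at least $-\delta$ for large $D$. Since $w\le w'$, DR-submodularity gives $f(w+u)-f(w)\ge-\delta$.
\end{proof}

\begin{proof}[Proof of the first claim of Theorem~\ref{thm:lower}]
We adapt the layered construction of~\cite{BS18} to gradient queries. Let $k=\lceil\sqrt n\rceil$ and $r=\lfloor\ln n/(10\ln\ln n)\rfloor$. Take a random chain $U_0\supset\dots\supset U_r$, with $U_0$ fixed and $|U_t|=r^{4(r-t)}k$. Let $s_t=x(U_t)/k$, and define
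\[G=\min\Big\{1,\ \frac{s_0}r+s_r+\sum_{t<r}\min\{s_t-s_{t+1},r^{-2}\}\Big\}.\]
This function is monotone and DR, and $G(\one_{U_r})=1$. We smooth it as in Section~\ref{sec:hard}.

Condition on $U_0,\dots,U_j$, and fix a query. If $s_0>r+1$, then $G=1$ near the query. Otherwise, a Chernoff bound shows that $s_{j+1}\le r^{-2}/2$, except with probability $e^{-\Omega(k/r^2)}$. In either case, near the query, $G$ agrees with
\[\min\Big\{1,\ \frac{s_0}r+s_{j+1}+\sum_{t\le j}\min\{s_t-s_{t+1},r^{-2}\}\Big\},\]
which depends only on $U_0,\dots,U_{j+1}$. The simulation argument of Section~\ref{sec:hard} now applies. After $r-1$ rounds of polynomially many queries, the output has $s_r\le r^{-2}$ with probability $1-o(1)$. Its value is then $o(1)$.
\end{proof}

\step{Remark on set functions.} For a submodular set function and an integer $k\ge1$, we can run Algorithm~\ref{alg:main} on the multilinear extension and round without further queries~\cite{CVZ10}. Sampling estimates each oracle answer to within $n^{-4}$ in the same round, with high probability. This changes each inequality in the proofs of Lemmas~\ref{lem:spread} and~\ref{lem:screen} and Proposition~\ref{prop:run} by $O_\eps(n^{-2})$, which is absorbed by halving the tolerances. Conversely, our hard functions $G$ restrict to submodular functions on $\{0,1\}^n$, with integer budgets and integral planted solutions. So the same thresholds and round bounds hold for set functions, with randomized algorithms.

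\appendix
\section{Omitted proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Part (a) and the first claim of (c) follow from non-negativity and concavity along $x$ and $w$.

For (b), let $S^-\subseteq S$ be the set of coordinates with negative derivative. Then $0\le f(x+\eta\one_{S^-})\le f(x)+\eta\sum_{i\in S^-}\nabla_if(x)$. The second claim follows in the same way by moving downward.

For the second claim of (c), note that $x\vee x'\le x+\eta(\one-x)$ and $x\wedge x'\ge x-\eta x$. By concavity, both points have value at least $(1-\eta)f(x)$. Now use $f(x')\ge f(x\vee x')+f(x\wedge x')-f(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Let $g_1(A)=\min_{B\subseteq A}f(x^*\vee\one_B)$ and $g_2(A)=\min_{B\subseteq A}f(x^*\wedge\one_{V\setminus B})$. Both are submodular, non-increasing and non-negative. Let $\mu^l_i=g_l([i-1])-g_l([i])\ge0$. Then $\mu^l(V)\le\OPT$, and $g_l(A)\ge\OPT-\mu^l(A)$ by submodularity.

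Suppose that $x$ agrees with $x^*$ outside $A$. Concavity in each coordinate gives $f(x\vee x^*)\ge g_1(A)$ and $f(x\wedge x^*)\ge g_2(A)$. By submodularity, $f(x)\ge g_1(A)+g_2(A)-\OPT$. Take $\mu=\mu^1+\mu^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:min}]
The minimum is concave in each coordinate. For submodularity, the only non-trivial case is when the minimum equals $A$ at $x$ and $B$ at $y$. In that case,
\[A(x)-A(x\wedge y)\ge A(x\vee y)-A(y)\ge B(x\vee y)-B(y).\]

For the soft minimum, it suffices to show that the gradient is locally non-increasing. It equals $t\nabla A+(1-t)\nabla B$, where $t=\varphi'((A-B)/w)$. Near a point with $|A-B|\ge w$, the weight $t$ is constant. In the remaining region, moving upward decreases $\nabla A$, $\nabla B$ and $t$, and $\nabla A\ge\nabla B$. In both cases the gradient can only decrease.
\end{proof}

\end{document}
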